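# The connectedness locus for pairs of affine maps is disconnected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal N$ be the set of pairs of real zeros in $(-1,1)$ of power series with constant term $1$ and coefficients in $\{-1,0,1\}$. It is the connectedness locus for pairs of planar affine maps with a common diagonal linear part. Solomyak conjectured that $\mathcal N\cap(0,1)^2$ is connected. We disprove this. The locus is not locally connected, it has infinitely many nondegenerate components, and its one-point components form a set of positive Hausdorff dimension. We also find uncountably many one-point components in the corresponding locus in every dimension $d\ge2$. No computer verification is used.

## 1. Introduction

Let
$$\mathcal B=\Big\{1+\sum_{n\ge1}a_nx^n:\ a_n\in\{-1,0,1\}\Big\}.$$
This set is compact under coefficientwise convergence, which implies locally uniform convergence of all derivatives in the unit disk $\mathbb D$.

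Let $T$ be a linear contraction of $\mathbb R^d$ with a cyclic vector $b$. The attractor of $\{v\mapsto Tv,\ v\mapsto Tv+b\}$ is connected if and only if some $g\in\mathcal B$ vanishes at all eigenvalues of $T$, with multiplicity [SS, Proposition 2.4]. For diagonal $2\times2$ matrices this leads to the *connectedness locus*
$$\mathcal N=\{(\gamma,\lambda)\in(-1,1)^2:\ g(\gamma)=g(\lambda)=0\text{ for some }g\in\mathcal B\}.$$
We call such a $g$ a *witness* of $(\gamma,\lambda)$. The locus misses the coordinate axes, so its quadrants are studied separately. Solomyak [S] studied $\mathcal N\cap(0,1)^2$ and conjectured that it is connected.

### Previous results

For similarities, the analogous locus is the set of zeros in $\mathbb D$ of members of $\mathcal B$. Bousch [Bo] proved that it is connected and locally connected; see also Bandt [Ba]. Nakajima [N] extended this to a large class of coefficient sets. The following was known about $\mathcal N$.

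- Shmerkin and Solomyak [SS] showed that $\mathcal N$ contains $\mathcal N_t=\{(\gamma,\lambda)\in(-1,1)^2:|\gamma\lambda|\ge1/2\}$.
- Solomyak [S] proved the strongest result towards the conjecture. Let $\mathcal N_+=\mathcal N\cap\{0<\gamma<\lambda\}$. Let $\widetilde{\mathcal N}_+\subset\mathcal N_+$ consist of the points with a witness that has at least three zeros in $(0,\lambda]$, counted with multiplicity. Then $\mathcal N_+\setminus(\widetilde{\mathcal N}_+\cup\mathcal N_t)$ is locally connected, and every component of $\mathcal N_+$ meets $\widetilde{\mathcal N}_+\cup\mathcal N_t$.
- Hare and Sidorov [HS] proved that the locus has a hole.
- Rosler [R] proved that every non-isolated point of $\mathcal N$ off the diagonal is a limit of interior points.
- Espigulé [E] proved that the closure of the off-diagonal part of $\mathcal N$ meets the diagonal in a set with infinitely many components. This does not disconnect $\mathcal N\cap(0,1)^2$, which contains $(\lambda,\lambda)$ for all $\lambda\in[1/2,1)$.

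To my knowledge, both the connectedness and the local connectedness of $\mathcal N\cap(0,1)^2$ have remained open.

### New results

For an integer $k\ge10^4$ put
$$\varepsilon=2^{-k},\qquad I=\big[\tfrac12+\tfrac\varepsilon2,\ \tfrac12+2\varepsilon\big],\qquad J=\big\{x>0:\ \tfrac12\le x^k\le\tfrac23\big\}.$$

**Theorem A.** *For every $k\ge10^4$ there is a Cantor set $Z_k\subset\mathcal N\cap(I\times J)$ of positive Hausdorff dimension such that every $z=(\gamma,\lambda)\in Z_k$ has the following properties.*

*(a) The point $z$ is interior to arbitrarily small rectangles whose boundaries miss $\mathcal N$. Hence $\{z\}$ is a connected component of $\mathcal N$.*

*(b) The point $z$ has exactly one witness. This witness has coefficients $\pm1$ and a double zero at $\lambda$.*

*(c) Every neighbourhood of $z$ contains infinitely many components of $\mathcal N$ with more than one point.*

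*In particular, $\mathcal N\cap(0,1)^2$ has uncountably many components and is not locally connected.*

Let $\mathcal C_d$ be the set of monic real polynomials of degree $d$ whose roots lie in $\mathbb D$ and are zeros, with multiplicity, of a single $g\in\mathcal B$. This is the connectedness locus in dimension $d$, parametrised by characteristic polynomials. It allows nonreal eigenvalues and Jordan blocks.

**Theorem B.** *For every $d\ge2$, there are uncountably many polynomials $\chi$ with $d$ distinct roots in $(1/2,1)$ such that $\{\chi\}$ is a connected component of $\mathcal C_d$.*

Thus in every dimension $d\ge2$ there are connected attractors whose eigenvalues cannot be moved continuously while the attractor stays connected.

The multiple zero in Theorem A is unavoidable. Call a witness $g$ of $(\gamma,\lambda)$ *simple* if $g'(\gamma)g'(\lambda)\ne0$. Call a point of $\mathcal N$ a *fold* if it has a witness that is not simple. The next result adapts the argument of Bousch, Solomyak and Nakajima to all four quadrants.

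**Theorem C.** *A point with a simple witness lies in a connected subset of $\mathcal N$ with more than one point. The non-fold points form a relatively open, locally connected subset of $\mathcal N$. Every compact component of $\mathcal N$ contains a fold.*

### Method

The key idea of [N, Lemma 2.1], which goes back to Bousch, is to pass between series with a common zero by multiplication. A factor $1+(b-a)x^{m+1}$ changes a coefficient from $a$ to $b$ and keeps the zeros. Chains of such moves connect the zero set.

We use this idea in two directions. In Section 2 it proves Theorem C: a chain of real zeros can break only where two of them collide. In Section 3 we construct series with such a collision. In Section 4 we reverse the idea. Instead of exhibiting one admissible multiplier, we bound *all* integer series $q$ for which $(1-2x+2x^k)q$ lies in $\mathcal B$ and almost retains the zero near $1/2$. Together with a lemma on binary carries, this shows that no other series can repair the broken chain.

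## 2. The chain argument

A *cylinder of depth $n\ge0$* is a subset of $\mathcal B$ obtained by prescribing $a_1,\dots,a_n$.

**Lemma 1.** *Let $C$ be a cylinder and $\Phi:C\to Y$ a continuous map. If $\Phi(g)$ depends only on the zero set of $g$ in $(-1,1)$, then $\Phi(C)$ is connected.*

*Proof.* It suffices to show that $\Phi$ is constant when $Y=\{0,1\}$. By compactness, $\Phi$ is constant on each sufficiently deep subcylinder.

Suppose that it is constant on each subcylinder of depth $n+1$. Take a subcylinder of depth $n$, and let $p$ be its member of degree at most $n$. The polynomials
$$(1-x^{n+1})p,\qquad p,\qquad(1+x^{n+1})p$$
lie in its three subcylinders of depth $n+1$ and have the same zeros in $(-1,1)$. So $\Phi$ is constant on it. Descending induction finishes the proof. ∎

*Proof of Theorem C.* Let $f$ be a simple witness of $z$. Take a small closed rectangle $U\times V$ centred at $z$, with $f'\neq0$ on $U\cup V$. Every $g$ in a sufficiently deep cylinder $C_f\ni f$ is strictly monotone and changes sign on each of $U$ and $V$. Its zeros there define a continuous map $\Phi_f:C_f\to U\times V$.

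By Lemma 1, $\Phi_f(C_f)$ is a connected subset of $\mathcal N$ containing $z$. It contains other points, because changing one coefficient of $f$ destroys its zeros. This proves the first assertion.

The set of folds is closed in $\mathcal N$ by compactness of $\mathcal B$. Suppose that $z$ is not a fold. Cover its compact set of witnesses by finitely many cylinders $C_f$. The union of the sets $\Phi_f(C_f)$ is connected and can be made arbitrarily small.

This union is a neighbourhood of $z$ in $\mathcal N$. Indeed, if $z_n\to z$ and $g_n$ is a witness of $z_n$, then every limit point of $(g_n)$ is a witness of $z$. So for large $n$, the series $g_n$ lies in one of the $C_f$, and $z_n=\Phi_f(g_n)$. This proves the second assertion.

Finally, suppose that a compact component $K$ contains no fold. The set $\mathcal U$ of witnesses of points of $K$ is nonempty and closed. It is also open, since $\Phi_f(C_f)\subset K$ for $f\in\mathcal U$. Lemma 1, applied to the indicator function of $\mathcal U$, gives $\mathcal U=\mathcal B$. This is impossible, because $1\in\mathcal B$ has no zeros. ∎

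## 3. Series with a double zero

Fix $k\ge10^4$. We use the following estimates throughout.

- On $J$, we have $1-x<0.7/k<10^{-4}$ and $x^{10k}\le(2/3)^{10}<0.0175$.
- On $I$, we have $2^{-t}\le x^t\le1.01\cdot2^{-t}$ for $0\le t\le5k$, and $|g'|<5$ for all $g\in\mathcal B$.

Given integers $k=n_0<n_1<n_2<\cdots$, define
$$F_j(x)=1-2x+2\sum_{i=0}^j(-1)^ix^{n_i},\qquad F=\lim_{j\to\infty} F_j,\qquad f_j=\frac{F_j}{1-x},\qquad f=\frac F{1-x}.$$
Write $P=F_0=1-2x+2x^k$.

The series $f$ lies in $\mathcal B$. Its coefficients are $-1$ in degrees $1\le n<n_0$ and $(-1)^i$ in degrees $n_i\le n<n_{i+1}$. The series $f_j\in\mathcal B$ agrees with $f$ below degree $n_j$ and has coefficient $(-1)^j$ from then on. The first runs imitate the extremal series of [BBBP] and [S]. Since the sum alternates,
$$0<(-1)^j(F_j-F)<2x^{n_{j+1}}\qquad(0<x<1).\tag{1}$$

### Choice of the exponents

Let $\ell=\lfloor k/2000\rfloor$ and $\Omega=\{1,\dots,\ell\}^{\mathbb N}$. Fix $\omega=(\omega_1,\omega_2,\dots)\in\Omega$. Suppose that $n_0,\dots,n_{j-1}$ have been chosen. For continuous $\varphi$ on $J$ put
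$$\mu_j[\varphi]=(-1)^j\max_J\big(F_{j-1}+2(-1)^j\varphi\big).$$
This is increasing in $\varphi$, and $\mu_j[\varphi]<\mu_j[\psi]$ if $\varphi<\psi$ on $J$. Define
$$N_j=\max\{n\in\mathbb N:\ \mu_j[x^n]>0\},\qquad n_j=N_j-\omega_j .$$

**Lemma 2.** *The construction is well defined, and $\max_JF=0$. For a constant $C_k$ depending only on $k$,*
$$4.2k\le n_1\le4.5k,\qquad 10k\le n_{j+1}-n_j\le C_k\quad(j\ge1).\tag{2}$$
*If $\omega_j=\ell$, then $n_{j+1}-n_j\le25k$. If $\omega_j=1$ and $k\ge2^{60}$, then $n_{j+1}-n_j\ge50k$.*

*Proof.* Write $u=x^k$. If $n\ge4.5k$, then at $u=0.64$ we have
$$P-2x^n>0.28-2(0.8)^9>0.$$
So $\mu_1[x^n]<0$.

If $n\le17k/4$, then on $J$
$$P-2x^n\le2\cdot10^{-4}-1+2u-2u^{17/4}.$$
The maximum of $2u-2u^{17/4}$ over $u>0$ is $\frac{26}{17}u_0$, where $u_0=(4/17)^{4/13}<0.65$. This maximum is below $0.995$, so $\mu_1[x^n]>0$. Hence $\lfloor17k/4\rfloor\le N_1<4.5k$, which gives the bounds on $n_1$.

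Now suppose that $N_j$ exists. For an integer $r\ge1$,
$$\mu_{j+1}[x^{n_j+r}]=-\mu_j[x^{n_j}(1-x^r)].$$
Comparing $x^{n_j}(1-x^r)$ with $x^{N_j+1}$ and with $x^{N_j}$ gives two criteria.

(i) If $x^r>1-x^{\omega_j+1}$ on $J$, then $\mu_{j+1}[x^{n_j+r}]>0$.

(ii) If $x^r\le1-x^{\omega_j}$ on $J$, then $\mu_{j+1}[x^{n_j+r}]<0$.

Criterion (i) applies to $r=10k+\ell$, since
$$x^r\ge2^{-11}>0.00042\ge0.7(\ell+1)/k>1-x^{\ell+1}.$$
Criterion (ii) applies to any integer $r=C_k$ with $x^r\le1-x$ on $J$. Thus $N_{j+1}$ exists and (2) holds.

If $\omega_j=\ell$, then (ii) applies to $r=25k$, because
$$(2/3)^{25}<10^{-4}<1-(2/3)^{0.0004}\le1-x^\ell.$$
If $\omega_j=1$ and $k\ge2^{60}$, then (i) applies to $r=51k$, because $2^{-51}>2/k>1-x^2$.

Finally, $(-1)^j\max_JF_j=\mu_j[x^{n_j}]>0$ for every $j\geq1$, and $F_j\to F$ uniformly on $J$. Hence $\max_JF=0$. ∎

**Lemma 3.** *(a) Each $H\in\{F,F_0,F_1,\dots\}$ satisfies $-3<H'<-1$ on $I$. Moreover, $H>\varepsilon/2$ at the left endpoint of $I$ and $H<-\varepsilon$ at the right endpoint. So $H$ has exactly one zero in $I$, which is simple and interior.*

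*(b) Each $H\in\{F,F_1,F_2,\dots\}$ is a strictly concave function of $u=x^k$ on $J$. The function $F$ has exactly one zero in $J$. This zero is double and interior, and $F<0$ elsewhere on $J$.*

*Proof.* (a) On $I$ we have $|H'+2|\le2\sum_{n\ge k}nx^{n-1}<1$ and $0\le P-H\le2x^{n_1}<\varepsilon/2$. At the left endpoint, $P\ge-\varepsilon+2\varepsilon$. At the right endpoint, $P\le-4\varepsilon+2.02\varepsilon$.

(b) Put $\tau_i=n_i/k$, so that $4.2\le\tau_1\le4.5$ and $\tau_2\ge14$. Then
$$\widetilde H(u):=H(u^{1/k})=1-2u^{1/k}+2u-2u^{\tau_1}+2u^{\tau_2}-\cdots.$$
For $u\in[1/2,2/3]$, the quantity $\tau u^{\tau-1}$ decreases in $\tau\ge4$, and $\tau(\tau-1)u^{\tau-2}$ decreases in $\tau\ge14$. The alternating series estimate gives
$$\widetilde H''(u)\le 8/k-24\cdot2^{-2.5}+364(2/3)^{12}<0.001-4.2+2.9<0,$$
$$\widetilde H'(1/2)\ge-4/k+2-8\cdot2^{-3}>0,$$
$$\widetilde H'(2/3)\le2-9(2/3)^{3.5}+28(2/3)^{13}<2-2.17+0.15<0.$$
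So $F$ has a unique maximum on $J$, which is interior and nondegenerate. Its value is $0$ by Lemma 2. ∎

Let $\gamma_*\in I$ and $\lambda_*\in J$ be these zeros of $F$. Put
$$z_\omega=(\gamma_*,\lambda_*)\in\mathcal N,\qquad Z_k=\{z_\omega:\omega\in\Omega\}.$$
We write $f_\omega$ and $F_\omega$ when the dependence on $\omega$ matters.

## 4. Two lemmas on competing series

If a series $A$ has coefficient partial sums $S_n$, then $A(x)=(1-x)\sum S_nx^n$. So an inequality between all partial sums of two series implies the same inequality between their values on $(0,1)$. We call this *comparison of partial sums*.

Let $\alpha\in I$ be the zero of $P$, so that $2\alpha-1=2\alpha^k$.

**Lemma 4 (multipliers).** *Let $g=\sum a_nx^n\in\mathcal B$ satisfy $|g(\alpha)|\le\alpha^{4k}$. If $a_n\ne-1$ for some $1\le n<k$, then $g<0$ on $J$.*

*Proof.* Put $\kappa=k-1$. Write $g=Pq$ with a formal series $q=\sum q_nx^n$, and set $q_n=0$ for $n<0$. The $q_n$ are integers, and
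$$a_n=q_n-2q_{n-1}+2q_{n-k}.\tag{3}$$

*Step 1: a recurrence with positive weights.* Put $w_i=2\alpha^{k-i}$ and $c=\alpha/(1-\alpha)$. Comparing coefficients gives
$$P(x)=(1-x/\alpha)\Big(1-\sum_{i=1}^{\kappa}w_ix^i\Big).$$
Since $P(1)=1$, we have $\sum w_i=1+c$. Also $c=1+2\alpha^k/(1-\alpha)>1+\alpha^k$.

Dividing $g=Pq$ by $1-x/\alpha$ gives, for $n\ge0$,
$$q_n=\sum_{i=1}^\kappa w_iq_{n-i}-t_n,\qquad t_n=-\alpha^{-n}\sum_{i=0}^na_i\alpha^i.\tag{4}$$
Since $t_n=\sum_{i\ge1}a_{n+i}\alpha^i-\alpha^{-n}g(\alpha)$, we have
$$|t_n|\le c+\alpha^k\qquad(0\le n\le3k).$$

*Step 2: upper bounds.* Let $\rho=3^{1/k}$. Then $\alpha\rho<0.6$, so
$$\sum_{i=1}^\kappa w_i\rho^{-i}=\frac23\sum_{m=1}^\kappa(\alpha\rho)^m<1.$$
By (4), we have $q_n+2\le\sum w_i(q_{n-i}+2)$ for $0\le n\le3k$. The inequality $q_n+2\le6\rho^n$ holds for $-k<n<0$, so by induction it holds up to $n=3k$. Therefore
$$q_\kappa\le16,\qquad q_n\le160\quad(n\le3k).$$

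*Step 3: lower bounds.* We have $q_0=1$. For $1\le n\le\kappa$, equation (3) reads
$$q_n-1=2(q_{n-1}-1)+(a_n+1).$$
So $q_n\ge1$ for $0\le n\le\kappa$, and the hypothesis gives $q_\kappa\ge2$. Since $q_n-1$ at least doubles at each of these steps,
$$\sum_{0\le i<\kappa}(q_i-1)\le q_\kappa-1\le15.\tag{5}$$

Next, $q_n\ge2$ for $\kappa\le n\le3k$. Indeed, if $n>\kappa$ and this holds up to $n-1$, then (4) gives
$$q_n\ge(1+c)+w_1-(c+\alpha^k)>1,$$
and $q_n$ is an integer.

For $2\kappa\le n\le3k$, equation (4) now gives $q_n\ge2(1+c)-(c+\alpha^k)>3$, so $q_n\ge4$. For $2\kappa\le j<3\kappa$, equation (3) then gives
$$2(q_j-q_{j-\kappa})=q_{j+1}-a_{j+1}\ge3.$$
Using integrality once more, we conclude that for $0\le i<\kappa$,
$$q_i\ge1,\qquad q_{i+\kappa}\ge2,\qquad q_{i+2\kappa}\ge q_{i+\kappa}+2.\tag{6}$$

*Step 4: partial sums.* Let $0\le n\le3\kappa$. Summing (3) gives
$$S_n:=\sum_{j=0}^na_j=q_n+\sum_{j=0}^{n-1}(2q_{j-\kappa}-q_j).$$
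Group the last sum by residues modulo $\kappa$. A residue $0\le i<\min(n,\kappa)$ occurs one, two or three times. Its contribution is, respectively,
$$-q_i,\qquad q_i-q_{i+\kappa},\qquad q_i+q_{i+\kappa}-q_{i+2\kappa}.$$
By (6), each of these is at most $(q_i-1)-1$. Step 2 and (5) give
$$S_n\le175-\min(n,\kappa)\qquad(0\le n\le3\kappa).$$
For $n>3\kappa$ it follows that $S_n\le175-\kappa+(n-3\kappa)$.

Comparison of partial sums gives
$$g(x)\le175-\sum_{n=1}^\kappa x^n+\sum_{n>3\kappa}x^n.$$
On $J$, therefore,
$$(1-x)g(x)\le175(1-x)-x+x^k+x^{3k-2}\le178(1-x)-1+\frac23+\frac8{27}<0.0178-\frac1{27}<0.\qquad∎$$

**Lemma 5 (carries).** *Let $E(x)=\sum_{i\ge-p}e_ix^i$ have integer coefficients with $|e_i|\le2$. Suppose that*

- *$e_i\le0$ for all $i\le0$, and these coefficients are not all zero;*
- *$e_i\ge0$ for $1\le i\le10k$;*
- *$|E(\gamma)|\le\varepsilon/10$ for some $\gamma\in I$.*

*Then $(1-x)E(x)>1/4$ on $J$.*

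*Proof.* Write $E=-U+R+V$, where the three terms collect the degrees $i\le0$, $1\le i\le10k$ and $i>10k$. Since $|V(\gamma)|<\varepsilon/10$, we have
$$|R(\gamma)-U(\gamma)|\le\varepsilon/5.$$
In particular, $U(\gamma)\le2\gamma/(1-\gamma)+\varepsilon/5<2.1$. Since $U$ is a nonzero polynomial in $1/x$ with nonnegative integer coefficients, it is one of $1$, $2$ and $1/x$.

Put $b=U(1/2)\in\{1,2\}$. Then $b-8\varepsilon\le U(\gamma)\le b$. The function $R(x)/x$ is nondecreasing for $x>0$, and $R'<9$ on $[1/2,\gamma]$. Hence
$$b-27\varepsilon<R(\gamma)-18\varepsilon\le R(1/2)\le\frac{R(\gamma)}{2\gamma}\le\frac{b+\varepsilon/5}{1+\varepsilon}<b.$$
For $0\le L\le k$ it follows that
$$0<b-\sum_{i=1}^Le_i2^{-i}<27\varepsilon+2^{1-L}<2^{5-L}.\tag{7}$$

A sum of $s$ powers of $2$, with repetitions allowed, has at most $s$ ones in its binary expansion. Its fractional part is therefore at most $1-2^{-s}$. If the sum is less than the integer $b$, it is at most $b-2^{-s}$. Applying this to (7), with $s=e_1+\dots+e_L$, gives
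$$e_1+\dots+e_L>L-5\qquad(0\le L\le k).$$

The coefficients of $R$ are nonnegative, so comparison of partial sums gives $R(x)\ge-5+x+\dots+x^k$. On $J$ we also have $U\le2$ and $(1-x)|V|\le2x^{10k}<0.035$. Thus
$$(1-x)E(x)\ge x(1-x^k)-7(1-x)-0.035>\tfrac14.\qquad∎$$

## 5. Proof of Theorem A

Fix $\omega\in\Omega$ and keep the notation of Section 3.

### The rectangles

Let $j\ge2$ be even. Put $m=n_j+2k$ and $\theta=1-\varepsilon/10$. Define

- $I_j$ to be the component containing $\gamma_*$ of $\{x\in I:\ |f_j(x)|\le\theta x^m\}$;
- $J_j$ to be the component containing $\lambda_*$ of $\{x\in J:\ F(x)\ge-x^{n_j}\}$.

By (1) and (2), we have $0<f_j-f<5x^{n_{j+1}}<x^m/2$ on $I$. So the inequality defining $I_j$ holds strictly at $\gamma_*$. It fails at both endpoints of $I$, where $|f_j|\ge|F_j|>\varepsilon/2>x^m$. Hence $I_j$ is a compact interval with $\gamma_*$ in its interior, and
$$|f|\le2x^m\ \text{ on }I_j,\qquad |f_j|=\theta x^m\ \text{ at both endpoints of }I_j.\tag{8}$$
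By Lemma 3(a), $|x-\gamma_*|\le|F(x)|\le2x^m$ on $I_j$. So $I_j$ shrinks to $\gamma_*$ as $j\to\infty$.

By Lemma 3(b), the intervals $J_j$ contain $\lambda_*$ in their interiors and shrink to it. From now on, let $j$ be so large that $J_j$ lies in the interior of $J$. Then
$$-x^{n_j}\le F\le0\ \text{ on }J_j,\qquad F=-x^{n_j}\ \text{ at both endpoints of }J_j.\tag{9}$$

**Proposition 6.** *Let $(\gamma,\lambda)\in I_j\times J_j$ have a witness $g$. Then $g$ agrees with $f$ in all degrees below $n_j$, and $(\gamma,\lambda)$ lies in the interior of $I_j\times J_j$.*

*Proof.* Suppose that $g$ first differs from $f$ in a degree $\nu<n_j$.

*Case 1: $\nu<n_0=k$.* By (1) and (8),
$$|P(\gamma)|\le|F(\gamma)|+2\gamma^{n_1}\le3\gamma^{n_1}.$$
Lemma 3(a) gives $|\gamma-\alpha|\le3\gamma^{n_1}$. Since $g(\gamma)=0$,
$$|g(\alpha)|\le15\gamma^{n_1}\le16\cdot2^{-4.2k}<\alpha^{4k}.$$
Lemma 4 gives $g(\lambda)<0$, a contradiction.

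*Case 2: $n_{i-1}\le\nu<n_i$ for some $1\le i\le j$.* Put
$$E=(-1)^ix^{1-n_i}(f-g).$$
The coefficients of $f$ equal $(-1)^{i-1}$ in degrees $\nu\le n<n_i$, and $(-1)^i$ in degrees $n_i\le n<n_i+10k$. So $E$ has the sign pattern required in Lemma 5. By (8), we also have $|E(\gamma)|\le2\gamma^{2k}<\varepsilon/10$. Since $g(\lambda)=0$, Lemma 5 gives
$$(-1)^iF(\lambda)>\tfrac14\lambda^{n_i}.$$
If $i$ is even, this contradicts $F\le0$ on $J$. If $i$ is odd, then $i<j$, and (9) gives
$$-F(\lambda)\le\lambda^{n_j}\le\lambda^{n_i+10k}<\tfrac14\lambda^{n_i},$$
again a contradiction.

So $g$ agrees with $f$ below degree $n_j$. Since $j$ is even, the series $D=f_j-g$ has all its coefficients in $\{0,1,2\}$. By (1),
$$0\le(1-\lambda)D(\lambda)=F_j(\lambda)<F(\lambda)+2\lambda^{n_{j+1}}.\tag{10}$$

If $\lambda$ is an endpoint of $J_j$, the right side of (10) equals $-\lambda^{n_j}+2\lambda^{n_{j+1}}<0$. This is impossible.

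Suppose that $\gamma$ is an endpoint of $I_j$. Since $f_j(\gamma)=D(\gamma)\ge0$, (8) gives
$$D(\gamma)=\theta\gamma^m<\gamma^m.$$
So all coefficients of $D$ in degrees at most $m$ vanish. The series $E=x^{-m}D-1$ then satisfies the hypotheses of Lemma 5, with $E(\gamma)=-\varepsilon/10$. Hence $(1-\lambda)D(\lambda)>\lambda^m/4$. But (10) and $F(\lambda)\le0$ give
$$(1-\lambda)D(\lambda)<2\lambda^{m+8k}\le2(2/3)^8\lambda^m<\tfrac14\lambda^m.$$
This contradiction completes the proof. ∎

### Parts (a) and (b)

The rectangles $I_j\times J_j$ shrink to $z_\omega$, and their boundaries miss $\mathcal N$ by Proposition 6. This proves (a).

A witness of $z_\omega$ agrees with $f$ below degree $n_j$ for arbitrarily large $j$, so it equals $f$. With Lemma 3(b), this proves (b).

### Part (c)

For even $j$, let $\gamma_j\in I$ be the zero of $F_j$. By Lemma 3(a) it is simple, and $\gamma_j\to\gamma_*$.

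By (1), $F_j(\lambda_*)>0$. For each small $\delta>0$ we have $F_j(\lambda_*+\delta)<0$ once $j$ is large. So $F_j$ has a zero $\lambda_j\in J$, with $\lambda_j\to\lambda_*$. This zero is simple, because $F_j$ is strictly concave in $x^k$ and takes a positive value on $J$.

Thus $f_j$ is a simple witness of $(\gamma_j,\lambda_j)$. By Theorem C, the component $K_j$ of this point has more than one point. By (a), $z_\omega\notin K_j$. Components are closed in $\mathcal N$, so each $K_j$ contains only finitely many of the points $(\gamma_i,\lambda_i)$. Hence infinitely many of the $K_j$ are distinct. Each rectangle from (a) contains $K_j$ for all large even $j$. This proves (c).

In particular, $z_\omega$ is a non-isolated one-point component, so $\mathcal N$ is not locally connected there.

### The size of $Z_k$

The exponents $n_1,\dots,n_j$ depend only on $\omega_1,\dots,\omega_j$. So $\omega\mapsto f_\omega$ is continuous. The zeros of $f_\omega$ in $I$ and in $J$ are unique, so $\omega\mapsto z_\omega$ is continuous too.

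Suppose that $\omega$ and $\omega'$ first differ at index $j$. Their exponents $n_j$ and $n_j'$ then differ, while the earlier exponents agree. Let $n=\min(n_j,n_j')$. By (2), $n\le Aj$ for a constant $A$ depending only on $k$. On $I$, (1) and (2) give
$$|F_\omega-F_{\omega'}|\ge2x^n(1-x)-4x^{n+10k}\ge2^{-n-1}.$$
Evaluate this at the zero of $F_{\omega'}$ and use $|F_\omega'|<3$. We obtain
$$|z_\omega-z_{\omega'}|\ge\tfrac16\,2^{-Aj}.$$

So $\omega\mapsto z_\omega$ is a homeomorphism onto $Z_k$. Give $\Omega$ the metric $2^{-j}$, where $j$ is the first index of disagreement. Then $\Omega$ has Hausdorff dimension $\log_2\ell$, and the inverse map $Z_k\to\Omega$ is Hölder with exponent $1/A$. Therefore
$$\dim_HZ_k\ge(\log_2\ell)/A>0.$$
This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Take $k=2^{60}$. We first show that $f_\omega$ has zeros accumulating at $1$ for uncountably many $\omega$.

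Suppose that, for all large $j$, we have $\omega_j=1$ when $j$ is even and $\omega_j=\ell$ when $j$ is odd. By Lemma 2, the runs of $+1$ in $f_\omega$ eventually have length at least $50k$, and the runs of $-1$ eventually have length at most $25k$. The coefficient partial sums then tend to $+\infty$, so $f_\omega(x)\to+\infty$ as $x\to1^-$. With the parities exchanged, $f_\omega(x)\to-\infty$.

Both kinds of sequence are dense in $\Omega$. So for each $r\ge1$, the set of $\omega$ for which $f_\omega$ takes a positive value on $(1-1/r,1)$ is open and dense. The same holds for negative values. By Baire's theorem, there is a dense $G_\delta$ set of $\omega$, necessarily uncountable, for which $f_\omega$ has zeros accumulating at $1$.

For such an $\omega$, let $\chi_\omega\in\mathcal C_d$ have as its roots $\gamma_*$, $\lambda_*$, and $d-2$ distinct zeros of $f_\omega$ to the right of $J$. Different $\omega$ give different polynomials. Let $K$ be the component of $\chi_\omega$ in $\mathcal C_d$.

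Take a rectangle $[\gamma_-,\gamma_+]\times[\lambda_-,\lambda_+]\subset I\times J$ around $z_\omega$ as in Theorem A(a). The set
$$\mathcal V=\{\chi\in\mathcal C_d:\ \chi(\gamma_-)\chi(\gamma_+)<0,\ \ \chi(\lambda_-)\chi(\lambda_+)<0\}$$
contains $\chi_\omega$ and is open in $\mathcal C_d$.

It is also closed in $\mathcal C_d$. Indeed, suppose that $\chi\in\mathcal C_d$ and both products are at most $0$. Then $\chi$ has a root in each of the two intervals. If either product vanished, two roots of $\chi$ would form a point of $\mathcal N$ on the boundary of the rectangle, which is impossible.

Hence $K\subset\mathcal V$. Shrinking the rectangle shows that every $\chi\in K$ vanishes at $\gamma_*$ and $\lambda_*$. By Theorem A(b), all roots of $\chi$ are then zeros of $f_\omega$. Since $f_\omega$ has only countably many zeros in $\mathbb D$, the set $K$ is countable. A nonempty countable connected metric space is a point, so $K=\{\chi_\omega\}$. ∎

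## 7. Remarks

The points of $Z_k$ lie off the diagonal and are not isolated. By Rosler's theorem [R], quoted in the introduction, they are limits of interior points of $\mathcal N$. With Theorem A(a), this shows that each of their neighbourhoods contains infinitely many components with nonempty interior. Theorems A–C do not depend on [R].

Every point of $Z_k$ lies in $\widetilde{\mathcal N}_+$, as Solomyak's partial result requires.

Two questions are not settled here. The first is whether $\mathcal N$ has isolated points; Rosler conjectures that it has none. The second is whether $\mathcal N\cap\big((-1,0)\times(0,1)\big)$ is connected, a case that [S] leaves aside.
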